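\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\lar}{\longrightarrow}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}

\title{On Abelian Functions with Poles on an Arbitrary Theta Divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

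\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $A$ be the ring of functions on an abelian variety with poles only on an
ample divisor. A minimal free resolution of $A$ over the ring $\cD$ of invariant
differential operators is constructed, with no assumption on the dimension or on
the singularities of the divisor. For Jacobians, all pointed curves are
determined for which the graded ring of the KP-filtration is finitely generated
over $\cD$. They are the hyperelliptic curves and certain trigonal curves of
genus at most six.
\end{abstract}

\section{Introduction}

Let $J$ be a complex abelian variety of dimension $g$, $\Theta$ a reduced ample
divisor, $A$ the affine ring of $U=J\setminus\Theta$ and
$\cD=\C[\partial_1,\dots,\partial_g]$ the ring of translation invariant
differential operators. In this paper we determine the $\cD$-module $A$ for every
pair $(J,\Theta)$. We also decide, for every Jacobian, whether the graded module
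of the KP-filtration is finitely generated.

For hyperelliptic Jacobians, Nakayashiki and Smirnov \cite{NS1} conjectured that
this graded module $\gr^{KP}A$ is generated by $1$ and the minors of the matrix
$(\wp_{ij})$. The conjecture implies that $A$ has a free resolution with terms
$\cD\otimes H^k(U,\C)$. Cho and Nakayashiki \cite{CN} constructed such a
resolution for a principal polarization with non-singular $\Theta$. Nakayashiki
\cite{N} proved the conjecture in genus $3$, where $\Theta$ has one ordinary
double point, by a detailed study of that point. At the end of \cite{N} he raised
the cases of other singular theta divisors and of non-trivial flat line bundles,
and he proposed the KP-filtration as the tool for general Jacobians. For a class
of spectral curves, the finite generation of a similar graded ring is the
unproved Assumption~1 of \cite{NS2}.

Our first result, Theorem \ref{th-res}, gives a minimal free resolution
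\[
0\lar \cD\otimes H^0(U,\C)\lar\cdots\lar\cD\otimes H^g(U,\C)\lar A\lar0
\]
for an arbitrary pair $(J,\Theta)$, and also for the twist of $A$ by any flat
line bundle. The maps are given by a formula in terms of cup products and Gysin
maps. The generators have poles of order at most $g+1$. We show how to recover
from it the structure of $A$ found in \cite{CN} and the main theorem of \cite{N}.

Our second result, Theorem \ref{th-kp}, gives the exact range in which the finite
generation proved in \cite{N} persists. In genus $g\geq7$ the module $\gr^{KP}A$
is finitely generated if and only if the curve is hyperelliptic, whatever the
base point is. In genus $3\le g\le6$ there are further cases, and we list them
all. Among $(n,s)$-curves with $n\geq3$, only $(3,4)$, $(3,5)$ and $(3,7)$ occur.

The proof of Theorem \ref{th-res} uses the Gysin complex of Deligne and Morgan
\cite{D,Mo}, residue currents \cite{Ki} and the $\partial\bar\partial$-argument
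of \cite{DGMS}. Finite models of this kind are known to govern twisted cohomology
near a given local system \cite{GL,DP}. Fourier--Mukai transforms of holonomic
modules and of Hodge modules on $J$ are studied in \cite{PS,Sch}, and the mere
finite generation of $A$ can be deduced from that theory. Here we identify the
whole module over the polynomial ring $\cD$. For Theorem \ref{th-kp} we place the
spectrum of $\gr^{KP}A$ in a Grassmannian of polynomial tau functions. Finite
generation then follows from a Bernstein functional equation which uses only the
KP flows. For the curves not on our list, one of three explicit families of tau
functions gives an obstruction.

The contents are as follows. Section 2 recalls the Gysin complex and the
KP-filtration, and Section 3 states the results. Theorem \ref{th-res} is proved
in Section 4 and compared with \cite{CN,N} in Section 5. In Section 6 the graded
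ring is described by means of the Sato Grassmannian. A local criterion for finite
generation is given in Section 7 and applied in Section 8. The obstructions are
constructed in Section 9, and the proof of Theorem \ref{th-kp} is finished in
Section 10. Section 11 lists some open problems.

\section{Gysin Complex and KP-filtration}

Let $u_1,\dots,u_g$ be linear coordinates on the universal cover of $J$ and put
$\partial_i=\partial/\partial u_i$. Let $\cL\in\mathrm{Pic}^0(J)$, equipped with
its unitary flat connection. The space $A_\cL$ of algebraic sections of $\cL$
over $U$ is a $\cD$-module, and $A_{\cO}=A$. We write $H^k(\,\cdot\,,\cL)$ for
cohomology with coefficients in the local system of flat sections.

Choose a smooth projective variety $Y$ and a birational morphism $Y\to J$ which
is an isomorphism over $U$, such that $E=Y\setminus U=\bigcup_aE_a$ is a simple
normal crossing divisor. For $I=\{a_1<\dots<a_r\}$ put
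$E_I=\bigcap_{a\in I}E_a$, and put $E_\emptyset=Y$. The Gysin complex is
\[
\cG^k=\bigoplus_I H^{k-|I|}(E_I,\cL)\,e_I,\qquad
\gamma(\alpha e_I)=\sum_{j=1}^{r}(-1)^{\deg\alpha+j-1}
(\iota_{j*}\alpha)\,e_{I\setminus a_j}.
\]
Here $e_I$ is a symbol and $\iota_j:E_I\to E_{I\setminus a_j}$ is the inclusion.
If $\alpha$ has Hodge type $(p-|I|,q-|I|)$, we say that $\alpha e_I$ has type
$(p,q)$. Then $0\le p,q\le g$, and $\gamma$ preserves the type. On
$\cD\otimes\cG$ we also have the operator
\[
\xi=\sum_{i=1}^g\partial_i\otimes(du_i\wedge\,\cdot\,),\qquad
\xi^2=\gamma\xi+\xi\gamma=0 .
\]
Fix a decomposition $\cG=\cH\oplus\mathcal C\oplus\gamma\mathcal C$, compatible
with degree and type, such that $\ker\gamma=\cH\oplus\gamma\mathcal C$. Let $\pr$
be the projection to $\cH$. Let $h$ be zero on $\cH\oplus\mathcal C$ and be the
inverse of $\gamma:\mathcal C\to\gamma\mathcal C$ on $\gamma\mathcal C$. We
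define
\begin{equation}\label{dH}
d_\cH=\sum_{j=0}^{g-1}\pr\,\xi\,(h\xi)^j:\ 
\cD\otimes\cH^k\lar\cD\otimes\cH^{k+1}.
\end{equation}

Next let $X$ be a smooth projective curve of genus $g\ge1$, with canonical
divisor $K$ and a base point $\infty$. We take $J=\mathrm{Pic}^{g-1}(X)$ and
$\Theta=\{L\mid h^0(L)>0\}$, the zero set of a theta function $\theta$. Let
$w_1<\dots<w_g$ be the gaps at $\infty$. Choose the coordinates so that $du_i$,
viewed as a form on $X$, vanishes to order $w_i-1$ at $\infty$. For $n\geq2$ give
the function
\[
\wp_{i_1\dots i_n}=-\partial_{i_1}\cdots\partial_{i_n}\log\theta
\]
the degree $w_{i_1}+\dots+w_{i_n}$. Let $A_d$ be the span of the products of such
functions of total degree at most $d$. This is the KP-filtration, and
$\gr^{KP}A=\bigoplus_d A_d/A_{d-1}$ is a graded $\cD$-module with
$\deg\partial_i=w_i$. Replacing $\theta$ by a sigma function only adds constants
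to the $\wp_{ij}$. For a branch point of a hyperelliptic curve we get the
filtration of \cite{NS1,N}.

\section{Structure of the $\cD$-module of Abelian Functions}

\begin{theorem}\label{th-res}
Let $\Theta$ be any reduced ample divisor on an abelian variety $J$ of dimension
$g$, and let $\cL\in\mathrm{Pic}^0(J)$.

\noindent
(i) The complex $(\cD\otimes\cG,\gamma-\xi)$ is exact except in degree $g$, where
its cohomology is isomorphic to $A_\cL$.

\noindent
(ii) We have $\cH^k\simeq H^k(U,\cL)$, and there is an exact sequence
\[
0\lar\cD\otimes\cH^0\stackrel{d_\cH}{\lar}\cdots\stackrel{d_\cH}{\lar}
\cD\otimes\cH^g\lar A_\cL\lar0 .
\]
The maps $d_\cH$ have no constant term, and their linear term is the cup product
with $\sum_i\partial_i\otimes du_i$.

\noindent
(iii) An element of $\cH^g$ of type $(p,q)$ is mapped to a section with poles of
order at most $g-p+1$ on $\Theta$.
\end{theorem}

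By (ii), $\mathrm{Tor}^{\cD}_i(A_\cL,\C)\simeq H^{g-i}(U,\cL)$, so no free
resolution has a term of smaller rank. In particular the least number of
generators of $A$ is $\dim H^g(U,\C)$, and $A_\cL$ is free if and only if
$H^k(U,\cL)=0$ for all $k<g$.

In the next theorem curves of genus one are counted as hyperelliptic.

\begin{theorem}\label{th-kp}
The $\cD$-module $\gr^{KP}A$ of a pointed curve $(X,\infty)$ is finitely
generated if and only if one of the following holds.

\noindent
(a) $X$ is hyperelliptic.

\noindent
(b) There is a map $X\to\PP^1$ of degree $3$ with ramification index $m\geq2$ at
$\infty$, and there is a non-gap $k\le 2m+1$ at $\infty$ which is prime to $m$.

\noindent
(c) $X$ is a non-hyperelliptic curve of genus $5$ with a pencil $H$ of degree $3$
such that $K\sim2H+2\infty$.
\end{theorem}

Recall that an $(n,s)$-curve, with $n<s$ coprime, has its semigroup of non-gaps
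at $\infty$ generated by $n$ and $s$.

\begin{cor}\label{cor-ns}
(i) For $g\geq7$, $\gr^{KP}A$ is finitely generated if and only if $X$ is
hyperelliptic.

\noindent
(ii) For an $(n,s)$-curve, $\gr^{KP}A$ is finitely generated if and only if $n=2$
or $(n,s)$ is one of $(3,4)$, $(3,5)$, $(3,7)$.
\end{cor}

A $(3,7)$-curve has genus $6$, so the bound in (i) is sharp.

\section{Proof of Theorem \ref{th-res}}

All forms and currents in this section take values in $\cL$, and $d$ denotes the
connection.

\medskip\noindent
{\it Step 1.} The complex $(\cD\otimes\Omega^\bullet(U),d-\xi)$ of algebraic
forms is the Koszul complex of the operators
$1\otimes\partial_i-\partial_i\otimes1$ on $\cD\otimes A_\cL$. Looking at the
terms of highest degree in $\cD$, we see that they form a regular sequence. So
the complex has cohomology only in degree $g$, and this cohomology is identified
with $A_\cL$ by
\begin{equation}\label{ev}
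Q\otimes f\,du_1\wedge\dots\wedge du_g\longmapsto Q(f).
\end{equation}
Since $U$ is affine, the complex computes the hypercohomology of
$\cD\otimes\Omega_Y^\bullet(*E)$.

\medskip\noindent
{\it Step 2.} We claim that
$\cD\otimes\Omega^\bullet_Y(\log E)\subset\cD\otimes\Omega_Y^\bullet(*E)$ is a
quasi-isomorphism for $d-\xi$. It suffices to show that
\[
\cD\otimes\Omega^\bullet_Y(\log E)(F+E_a)\big/
\cD\otimes\Omega^\bullet_Y(\log E)(F)
\]
is acyclic for every $F=\sum n_bE_b\geq0$. Take local coordinates adapted to $E$,
with $E_a=\{z_a=0\}$. Let $\kappa$ be the contraction with
$z_a\partial/\partial z_a$. The forms $du_i$ and the connection form are regular
on $Y$, so their contractions vanish on $E_a$. Hence
$(d-\xi)\kappa+\kappa(d-\xi)=-(n_a+1)$ on the quotient. This proves the claim. By
GAGA we may now work in the analytic topology.

\medskip\noindent
{\it Step 3.} Define a complex of fine sheaves $\mathcal K$ like $\cG$, with the
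sheaves of currents on $E_I$ in place of cohomology groups and with differential
$d+\gamma$. Normalize residues by
\[
\mathrm{Res}_I\Big(\alpha\wedge\frac{dz_{a_1}}{z_{a_1}}\wedge\dots\wedge
\frac{dz_{a_r}}{z_{a_r}}\Big)=\alpha|_{E_I}.
\]
Logarithmic forms are locally integrable, so we have a map
\[
\Omega^\bullet_Y(\log E)\lar\mathcal K,\qquad
\eta\longmapsto\sum_I(-2\pi i)^{|I|}\,[\mathrm{Res}_I\,\eta]\,e_I .
\]
It is a map of complexes by Cauchy's formula $d[dz/z]=2\pi i\,[z=0]$. It commutes
with $du_i\wedge$, and it sends $p$-forms to currents of type $(p,*)$.

Tensor with $\cD$, subtract $\xi$ from both differentials, and filter by $p$.
This filtration is finite, and $\xi$ acts by zero on the graded pieces. Filter
these pieces further, by the weight filtration on the left and by $|I|$ on the
right. By the residue isomorphism \cite[3.1]{D}, the map becomes the inclusion of
$\Omega^{p-|I|}_{E_I}$ in its Dolbeault resolution by currents, up to a non-zero
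constant. So the complex of global sections
$(\cD\otimes\mathcal K(Y),d+\gamma-\xi)$ has cohomology $A_\cL$, in degree $g$
only.

\medskip\noindent
{\it Step 4.} Write $d=d'+d''$ for the decomposition by type, and let
$\mathcal K'$ be the kernel of $d'$ on $\mathcal K(Y)$. It is stable under $d$,
$\gamma$ and $du_i\wedge$. We get maps of complexes
\[
(\cD\otimes\mathcal K(Y),\,d+\gamma-\xi)\longleftarrow
(\cD\otimes\mathcal K',\,d''+\gamma-\xi)\lar(\cD\otimes\cG,\,\gamma-\xi),
\]
where the second map takes the $d'$-cohomology class. The cokernel of the first
map and the kernel of the second are both isomorphic to
$\cD\otimes d'\mathcal K(Y)$, up to shift and signs. After filtering by $p$ and
$|I|$, only the differential $d''$ remains. The complex $(d'\mathcal K(Y),d'')$
is acyclic by the $\partial\bar\partial$-lemma, which holds for currents with
unitary coefficients on the projective manifolds $E_I$. This proves (i).

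The same steps without $\cD$ and $\xi$ give isomorphisms
$\cH^k\simeq H^k(U,\cL)$ compatible with $du_i\wedge$. In particular $\cH^k=0$
for $k>g$.

\medskip\noindent
{\it Step 5.} The operator $\xi h$ raises $p$, so $1-\xi h$ is invertible. It
fixes $\cH\oplus\mathcal C$ and sends $\gamma c$ to $(\gamma-\xi)c$ for
$c\in\mathcal C$. Hence
$(\cD\otimes\mathcal C)\oplus(\gamma-\xi)(\cD\otimes\mathcal C)$ is a
contractible subcomplex, complementary to $\cD\otimes\cH$ as a module. Modulo this
subcomplex every $v$ satisfies $v\equiv\pr\,v+\xi hv$, and so
$v\equiv\sum_j\pr(\xi h)^jv$. Thus the quotient complex is
$(\cD\otimes\cH,-d_\cH)$, and it is homotopy equivalent to $\cD\otimes\cG$. This
proves (ii).

For (iii), let $\Phi_k$ be the span of the elements $Q\otimes\alpha$ with
$\alpha$ of type $(p,*)$ and $\deg Q\le k-g+p$. This defines a subcomplex of each
complex in Steps 3--5, and those steps apply to $\Phi_k$ without change. An
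element of $\cH^g$ of type $(p,q)$ therefore comes from the hypercohomology of
$\Phi_{g-p}\subset\cD\otimes\Omega^\bullet_Y(\log E)$. The map (\ref{ev}) is
defined on the level of sheaves. It sends $\Phi_k$ to sections with poles of
order at most $k+1$ along the proper transform of $\Theta$. This proves (iii).
\qed

\section{Linear Resolutions}

Let $\omega\in H^2(J,\C)$ be the class of $\Theta$ and put
$P^k=H^k(J,\C)/\omega H^{k-2}(J,\C)$. This is the space called $W^k$ in
\cite{NS1,N}. Let $M$ be the cokernel of
$\xi:\cD\otimes P^{g-1}\to\cD\otimes P^g$.

\begin{cor}\label{cor-lin}
Suppose that the restriction $P^k\to H^k(U,\C)$ is bijective for $k<g$ and
injective for $k=g$. Then $(\cD\otimes P^\bullet,\xi)$ is a resolution of $M$,
and $A\simeq M\oplus\cD^r$ with $r=\dim H^g(U,\C)-\dim P^g$.
\end{cor}

\begin{proof}
Let $\cG_0=H^*(J,\C)\oplus H^*(J,\C)e$, where $e$ has degree $1$ and type
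$(1,1)$, and put $\gamma(\alpha e)=(-1)^{\deg\alpha}\alpha\omega$. If
$\sum m_aE_a$ is the pull-back of $\Theta$, then $e\mapsto\sum m_ae_a$ defines a
map $\cG_0\to\cG$ which commutes with $\gamma$ and $\xi$. By the hard Lefschetz
theorem, $H^k(\cG_0,\gamma)=P^k$ for $k\le g$.

Apply Step 5 to $\cG_0$. The $j$-th term of (\ref{dH}) raises $p+q$ by $j+1$,
while $p+q=k$ on $P^k$. So the differential from $\cD\otimes P^{k-1}$ to
$\cD\otimes P^k$ is $\xi$ for $k\leq g$. The two homotopy equivalences give a map
of complexes of graded free modules $\cD\otimes P^\bullet\to\cD\otimes\cH$, which
reduces to the restriction map modulo $(\partial_1,\dots,\partial_g)$. It is
therefore bijective in degrees less than $g$ and split injective in degree $g$.
\end{proof}

By the Lefschetz theorem and Poincar\'e duality, the hypothesis holds whenever
$\Theta$ is a rational homology manifold. This includes the non-singular case of
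\cite{CN}.

For hyperelliptic Jacobians the hypothesis holds with $r=0$ by \cite{N1}. The
main theorem of \cite{N} follows, by an argument which does not depend on $g$.
Let $\mathrm{ev}:M\to A$ be the map of \cite{NS1,N}, given by $1$ and the minors
of $(\wp_{ij})$. By \cite{N1} it is surjective modulo
$(\partial_1,\dots,\partial_g)$. Since $A\simeq M$ is finitely generated,
$\mathrm{ev}$ becomes bijective after localization at this ideal. As $M$ is
graded, $\mathrm{ev}$ is injective. It maps the part of $M$ of KP-degree at most
$d$ into $A_d$, and the two spaces have the same dimension by the character
formula of \cite{NS1}. Hence $M\simeq\gr^{KP}A$.

\medskip\noindent
{\bf Example.} In general the higher terms of (\ref{dH}) cannot be dropped. Let
$J$ be the square of an elliptic curve and let $\Theta$ be the union of the
curves $u_1=0$, $u_2=0$ and $u_1=u_2$. The classes of these curves vanish on $U$.
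Hence $\xi$ kills $\partial_1\otimes d\bar u_1+\partial_2\otimes d\bar u_2$ in
$\cD\otimes H^*(U,\C)$, although this element is not in the image of $\xi$.

\section{Sato Grassmannian}

From now on $J$ is the Jacobian of $(X,\infty)$. Let $t^{-1}$ be a local
coordinate at $\infty$. Sometimes we also use a second point $\infty'$, with a
local coordinate $s^{-1}$. We then speak of two branches. With one branch,
everything involving $s$ is to be omitted. Consider the ring
\[
V=\C((t^{-1}))\oplus\C((s^{-1}))
\]
and its subspaces $V_+=\C[t]\oplus\C[s]$ and
$V_-=t^{-1}\C[[t^{-1}]]\oplus s^{-1}\C[[s^{-1}]]$. Put $\deg t=1$ and $\deg s=m$,
where $m$ is a positive integer.

Let $\Gr^0$ be the set of complements $W$ of $V_-$ in $V$. Such a $W$ is the
graph of a map $V_+\to V_-$. The matrix entries of this map are coordinates on
$\Gr^0$, and the entry from a monomial $u$ to a monomial $v$ is given the degree
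$\deg u-\deg v>0$. The group $\Gamma=1+V_-$ acts by multiplication. Each orbit
contains exactly one point at which the entries from $t^0$ to $t^{-j}$ and from
$s^0$ to $s^{-j}$ all vanish. So $R=\C[\Gr^0]^\Gamma$ is identified with the
polynomial ring in the other entries. The torus $\TT=\C^*$ acts by rescaling the
second summand of $V$. With one branch $\TT$ is trivial.

For $f\in V$ let $f_W:W\to V/W$ be multiplication by $f$. It is a tangent vector
at $W$. In this way $V_+$ acts on $R$ by commuting derivations. We write $D_k$
for the derivation given by $t^k$.

For $L\in J$, trivialize $L$ near the marked points, and let $W(L)\subset V$ be
the space of expansions of the meromorphic sections which are regular at all
other points. Then $W(L)\in\Gr^0$ if and only if $L\notin\Theta$. Let
$\cI\subset R$ be the ideal of all these points of $\Gr^0$. It is stable under
$\TT$. It is also stable under $V_+$, because $f_{W(L)}$ is tangent to the
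deformation of $L$ with cocycle $f$. Let $\ini\,\cI$ be the ideal of highest
degree parts of elements of $\cI$, and put
\[
B=R/\ini\,\cI .
\]
If $f$ is a function on $X$ with poles only at the marked points, then
$f_{W(L)}=0$. So $\ini\,\cI$ contains the equations which say that $W$ is stable
under the highest degree part of $f$.

We recall some standard facts for one branch \cite{SS,SW}. To a partition
$\lambda$ attach the set $\Delta=\{i-1-\lambda_i\mid i\geq1\}$. The chart of
$\Delta$ consists of the subspaces with a basis
\begin{equation}\label{chart}
t^i+\sum_{j\notin\Delta}a_{ij}t^j\qquad(i\in\Delta).
\end{equation}
Its origin is denoted by $W_\Delta$. The cell $C_\Delta$ is defined by $a_{ij}=0$
for all $j<i$. The set $\Delta(W)$ of degrees of non-zero elements of $W$ equals
$\Delta$ if and only if $W$ lies in this chart and $a_{ij}=0$ for all $j>i$.

The tau function $\tau_W(T_1,T_2,\dots)$ is the series of Schur functions whose
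coefficients are the Pl\"ucker coordinates of $W$. These coordinates are finite
minors of $(a_{ij})$. The flow $D_k$ corresponds to $\partial/\partial T_k$, and
$\Gamma$ multiplies $\tau_W$ by the exponential of an arbitrary linear form. The
rotation $W\mapsto W^\epsilon$, given by $a_{ij}\mapsto\epsilon^{i-j}a_{ij}$,
replaces $T_k$ by $\epsilon^kT_k$. Finally we have Krichever's formula
\cite{SW,KNTY}
\begin{equation}\label{krich}
\tau_{W(L)}(T)=e^{q(T)}\,\theta\Big(u_L+\sum_kT_kU_k\Big).
\end{equation}
Here $q$ has degree at most two and its quadratic part is independent of $L$. Up
to sign, the $i$-th entry of $U_k$ is the coefficient of $t^{1-k}d(t^{-1})$ in
$du_i$.

\begin{lemma}\label{lem-gr}
(i) With one branch, $B\simeq\gr^{KP}A$. On this ring $D_{w_i}$ is a non-zero
multiple of $\partial_i$, and the other $D_k$ vanish.

\noindent
(ii) With two branches, suppose that $x=t^m+s$ is a function on $X$ with no other
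poles. If $B^\TT$ is finitely generated over the symmetric algebra of $V_+$, then
$\gr^{KP}A$ is finitely generated over $\cD$.
\end{lemma}

\begin{proof}
(i) The coordinates on $\Gr^0$ are polynomials in the derivatives of $\log\tau$
at $T=0$. Hence $R$ is generated by the derivatives of order at least two. By
(\ref{krich}), $R/\cI=A$, and $D_k$ is a combination of the $\partial_i$ with
$w_i\le k$, in which $\partial_i$ does occur if $w_i=k$. So the degree on $R$
induces the KP-filtration on $A$.

(ii) Let $A'=(R/\cI)^\TT$, filtered by degree, so that $\gr\,A'=B^\TT$. On $A'$
the elements $t^0$, $s^0$ and $x^k$ act by zero, so $s^k$ acts as $-D_{mk}$. For
large $k$ there is a function on $X$ with highest part $t^k$, and then $D_k=0$ on
$B$. It follows that $\bigoplus_dA'_d\epsilon^d$ is finitely generated over the
Noetherian ring $\C[\epsilon,\epsilon D_1,\dots,\epsilon^lD_l]$ for some $l$.

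The one-branch point of $L$ is the block of the two-branch matrix going from
powers of $t$ to powers of $t$. Taking this block commutes with $\Gamma$ and with
the $D_k$. Therefore $\bigoplus_dA_d\epsilon^d$ is a submodule of
$\bigoplus_dA'_d\epsilon^d$, and so it is finitely generated. Now reduce modulo
$\epsilon$.
\end{proof}

Let $\Gr_N$ be the Grassmannian of subspaces of middle dimension between
$t^N\C[t]\oplus s^N\C[s]$ and $t^{-N}\C[t]\oplus s^{-N}\C[s]$. The group $G$ of
units of $\C[t]/(t^{2N})\oplus\C[s]/(s^{2N})$ acts on it. Let $\cU$ be the
symmetric algebra of the Lie algebra of $G$, which is a finite-dimensional
quotient of $V_+$. Let $\delta$ be the Pl\"ucker coordinate whose non-vanishing
defines $\Gr_N\cap\Gr^0$. Let $Z^0$ be the closed subscheme of $\Gr_N\cap\Gr^0$
defined by $\ini\,\cI$, and let $Z$ be its scheme-theoretic closure in $\Gr_N$.
The scheme $Z$ is stable under $G$ and under rotation.

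\begin{lemma}\label{lem-emb}
For large $N$ the map $B\to\C[Z^0]$ is injective.
\end{lemma}

\begin{proof}
By the Riemann--Roch theorem there is $c\ge1$ such that $\ini\,\cI$ contains the
equations $t^kW\subset W$ and $s^kW\subset W$ for all $k\geq c$.

We first show that $B$ is Noetherian. A tangent vector of $\mathrm{Spec}\,B$ at
the origin is a map $\varphi:V_+\to V/V_+$ commuting with these $t^k$ and $s^k$.
Its entry from $t^i$ to $s^{-j}$ vanishes unless $i<c$ and $j\le c$. Its entries
$\varphi_i$ from $t^i$ to $t^{i-d}$ satisfy $\varphi_0=0$, and
$\varphi_{i+k}=\varphi_i$ if $k\ge c$ and $i+k<d$. So they vanish for $d\geq2c$.
The same holds with $t$ and $s$ exchanged. The tangent space is thus
finite-dimensional, and the positively graded algebra $B$ is finitely generated.

By primary decomposition $B$ embeds in a finite product of Artinian local rings.
So it suffices to show that a map from $B$ to such a ring $S$ factors through
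$\C[Z^0]$ for large $N$. The map gives an $S$-valued point $W$ of $\Gr^0$, and we
must move $W$ into $\Gr_N$ by an element of $\Gamma(S)$.

Put $v=t^c+s^c$. Comparing leading terms, we see that $W$ is a free $S[v]$-module
of finite rank, with a basis which is also a basis of
$S((t^{-1}))\oplus S((s^{-1}))$ over $S((v^{-1}))$. The localization $W[v^{-1}]$
is a module over $S[t^{\pm1}]\oplus S[s^{\pm1}]$. Modulo the maximal ideal of
$S$, each of its summands is torsion free of rank one. By Nakayama's lemma,
\[
W[v^{-1}]=S[t^{\pm1}]\,w\oplus S[s^{\pm1}]\,w'
\]
with units $w\in S((t^{-1}))$ and $w'\in S((s^{-1}))$. Every unit of
$S((t^{-1}))$ is the product of a unit of $S[t^{\pm1}]$ and an element of
$1+t^{-1}S[[t^{-1}]]$, as one sees by induction on the length of $S$. After
acting by $\Gamma(S)$ we may therefore take $w=w'=1$. Since $W$ is finitely
generated over $S[v]$, it then lies in $\Gr_N$ for all large $N$.
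\end{proof}

We fix such an $N$ in the next two sections.

\section{Local Criterion for Finite Generation}

We use the letter $\delta$ also for a local equation of the divisor $\delta=0$.

\begin{defn}
A point $W\in Z_\red$ is good if there are a non-zero polynomial $b(\nu)$ and an
operator $Q(\nu)\in\cO_{Z_\red,W}\otimes\cU[\nu]$ such that
\begin{equation}\label{bern}
Q(\nu)\,\delta^{\nu+1}=b(\nu)\,\delta^\nu .
\end{equation}
\end{defn}

This does not depend on the local equation, since $Q$ can be conjugated by the
$\nu$-th power of a unit. The good points form a Zariski open set, stable under
rotation.

\begin{lemma}\label{lem-trans}
Suppose that near $W$ we have $\delta=f\circ\phi$ up to a unit, where
$\phi:(Z_\red,W)\to(\C^d,0)$ and $f$ are holomorphic germs. Suppose that $d\phi$
maps the space of vectors $v_W$, $v\in V_+$, onto $\C^d$. Then $W$ is good. In
particular $W$ is good if its $G$-orbit is open in $Z_\red$.
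\end{lemma}

\begin{proof}
The germ $f$ is not zero, since $Z^0$ is dense in $Z$. By Bernstein's theorem for
holomorphic germs \cite{Be,Ka}, $f$ satisfies an equation of the form
(\ref{bern}) with a differential operator on $\C^d$. By hypothesis the coordinate
vector fields of $\C^d$ lift to combinations of the flows with holomorphic
coefficients. This gives (\ref{bern}) with holomorphic coefficients. For fixed
$b$ and bounded order and degree of $Q$, equation (\ref{bern}) is a finite linear
system for the coefficients of $Q$. The analytic local ring is faithfully flat
over the algebraic one, so the system has an algebraic solution.
\end{proof}

Linearize the action of $\TT$ so that $\delta$ is invariant, and let
$Z^{ss}\supset Z^0$ be the semistable locus. With one branch $Z^{ss}=Z$.

\begin{prop}\label{prop-crit}
Assume that there is one branch, or that there are two branches and a function
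$x$ as in Lemma \ref{lem-gr} (ii). If every point of $Z^{ss}$ is good, then
$\gr^{KP}A$ is finitely generated over $\cD$.
\end{prop}

\begin{proof}
We work on $Z^{ss}$. By quasi-compactness and (\ref{bern}) there is $k_0$ such
that $\cO_\red[\delta^{-1}]=\cU\cdot\cO_\red\delta^{-k_0}$. Let $\mathcal F$ be a
quotient of two successive powers of the nilradical. It is an $\cO_\red$-module
on which the flows act. The Leibniz rule gives
$\mathcal F[\delta^{-1}]=\cU\cdot\mathcal F\delta^{-k_0}$. Hence the sheaf
$\mathcal M=\cO[\delta^{-1}]$ equals $\cU\cdot\cO\delta^{-k_0}$.

Filter $\mathcal M$ by the degree in $\cU$. Then $\gr\,\mathcal M$ is a coherent
$\TT$-equivariant $\cO\otimes\cU$-module. Its $\TT$-invariant part is coherent on
$(Z^{ss}/\!/\TT)\times\mathrm{Spec}\,\cU$. Since $Z^{ss}/\!/\TT$ is projective,
the $\cU$-module $H^0(Z^{ss},\gr\,\mathcal M)^\TT$ is finitely generated. It
contains the graded module of $H^0(Z^{ss},\mathcal M)^\TT=\C[Z^0]^\TT$. So
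$\C[Z^0]^\TT$ is finitely generated over $\cU$, and by Lemma \ref{lem-emb} so is
$B^\TT$. Now apply Lemma \ref{lem-gr}.
\end{proof}

\section{Hyperelliptic and Trigonal Curves}

\begin{prop}\label{prop-ab}
In cases (a) and (b) of Theorem \ref{th-kp}, $\gr^{KP}A$ is finitely generated.
\end{prop}

\begin{proof}
Let $x$ be the given function of degree $n=2$ or $3$, normalized to have a pole
at $\infty$, of order $m$. If $m=n$ we use one branch, with $x=t^m$. Otherwise
$m=n-1$ and $x$ has one more pole $\infty'$, which is simple. We then use two
branches, with $x=t^m+s$. Every $W\in Z_\red$ is stable under $x$. In case (b) it
is also stable under $y=t^k$. We show that every semistable $W$ is good.

The $\C[x]$-lattice $W$ and the $\C[[x^{-1}]]$-lattice $V_-$ define a vector
bundle $\cE$ of rank $n$ on $\PP^1$. It has $H^0(\cE)=W\cap V_-$ and
$H^1(\cE)=V/(W+V_-)$, so $\deg\cE=-n$. The function $\delta$ is the determinant
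of a two-term complex computing this cohomology. Thus, up to a unit, it is pulled
back from the base $H^1(\End\,\cE)$ of a versal deformation of $\cE$. By Lemma
\ref{lem-trans}, $W$ is good if the Kodaira--Spencer map
$V_+\to H^1(\End\,\cE)$ is onto. This map sends $v$ to the class of the cocycle
given by multiplication by $v$.

Suppose that it is not onto. By Serre duality there is a non-zero
$\psi:\cE\to\cE\otimes\Omega^1_{\PP^1}=\cE(-2)$ with
$\mathrm{Res}_{x=\infty}\tr(\psi v)=0$ for all $v\in V_+$. The same holds for
$v\in V_-$, since such $v$ preserve $V_-$. As $V$ is a vector space over
$\C((x^{-1}))$, we obtain
\begin{equation}\label{trace}
\tr(\psi v)=0\qquad\mbox{for all }v\in V .
\end{equation}
Write $\cE=\bigoplus\cO(e_i)$ with $e_1\geq\dots\geq e_n$. The entry $\psi_{ij}$
vanishes unless $e_i-e_j\geq2$. In particular $\psi$ has rank less than $n$.

We shall use two remarks. First, with two branches, the intersection of $W$ with
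either summand of $V$ defines a subbundle $\cE'$ of $\cE$, and
\begin{equation}\label{ss}
\chi(\cE')\le0 .
\end{equation}
Indeed, otherwise every non-zero Pl\"ucker coordinate of $W$ involves more than
$N$ monomials of that branch, and $W$ is unstable. Secondly, in case (b), the
inequality $k\le2m+1$ shows that $y$ defines a map $\cE\to\cE(3)$ whose rank at
$x=\infty$ is at most one. Since $k$ is prime to $m$, the only
$\C((x^{-1}))$-line in $V$ which can be stable under $y$ is the second summand.

\medskip\noindent
{\it Case 1: $\psi$ has rank one.} By (\ref{trace}), $\psi$ kills the ideal of
$V$ generated by its image. So there are two branches, and $\psi$ induces a
non-zero map $\cE/\cE'\to\cE'(-2)$ for one of the two subbundles $\cE'$. If
$n=2$, then $\deg\cE'\le-1\le\deg\cE/\cE'$ by (\ref{ss}), and no such map exists.

Let $n=3$. One of $\cE'$ and $\cE/\cE'$ has rank two. It has no line subbundle
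stable under $y$, so the degrees of its summands differ by at most $3$. If $\cE'$
has rank one, then $\deg\cE'\le-1$ and both summands of $\cE/\cE'$ have degree at
least $-2$. If $\cE'$ has rank two, then both of its summands have degree at most
$0$, and $\deg\cE/\cE'\geq-1$. Again no such map exists. So Case 1 does not
occur.

\medskip\noindent
{\it Case 2: $n=3$ and $\psi$ has rank two.} Then $\psi_{12}\psi_{23}\neq0$. So
$e_1-e_2\ge2$ and $e_2-e_3\ge2$, which gives $e_1\geq1$ and $y_{31}=0$. We have
$y_{21}\ne0$, for otherwise $\cO(e_1)$ is stable under $y$, contrary to
(\ref{ss}). Equation (\ref{trace}) gives
\[
\psi_{12}y_{21}+\psi_{23}y_{32}=0 ,
\]
so $y_{32}\neq0$ as well. Therefore $e_1-e_2$ and $e_2-e_3$ are at most $3$. They
are congruent modulo $3$ because $\deg\cE=-3$, and hence they are equal. The
minor $y_{21}y_{32}$ of $y$ vanishes at $x=\infty$, so they are not equal to $3$.

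Thus $\psi_{12}$ and $\psi_{23}$ are constants, and $y_{21}$, $y_{32}$ are
proportional sections of $\cO(1)$ which vanish only at $x=\infty$. It follows
that $W$ is generated over $\C[x,y]$ by one element $w$. By semicontinuity, the
completion at $x=0$ of every nearby $W'\in Z_\red$ is also generated by one
element $w'$. The orders of $w'$ on the branches are at most those of $w$. Their
sums are equal, since $W$ and $W'$ lie in the same Grassmannian. So $w'/w$ is a
unit and $W'\in G\cdot W$. The orbit of $W$ is open, and $W$ is good.

The assertion now follows from Proposition \ref{prop-crit}.
\end{proof}

\begin{lemma}\label{lem-base}
Let $H$ be the polar divisor of a function $x$ of degree $3$ on $X$.

\noindent
(i) If $x$ has a pole of order $m\geq2$ at $\infty$ and
$h^0(2H+\infty)>h^0(2H)$, then $2m+1$ is a non-gap at $\infty$.

\noindent
(ii) If $h^0(2H+r)>h^0(2H)$ for some $r\in X$, then $g\le6$.
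\end{lemma}

\begin{proof}
Take $y\in H^0(2H+r)\setminus H^0(2H)$, with $r=\infty$ in (i). For (i), subtract
from $y$ a polynomial in $x$ of degree at most two which removes the pole away
from $\infty$. For (ii), note that $y\notin\C(x)$, because its polar divisor is
not a sum of fibres of $x$. So $(1:x:x^2:y)$ maps $X$ birationally onto a
non-degenerate curve of degree at most $7$ in $\PP^3$. Castelnuovo's bound
\cite[Ch.~III]{ACGH} gives $g\le6$.
\end{proof}

\begin{prop}\label{prop-c}
In case (c) of Theorem \ref{th-kp}, $\gr^{KP}A$ is finitely generated.
\end{prop}

\begin{proof}
The point $\infty$ is a base point of $|K-2H|$, so $h^0(2H+\infty)>h^0(2H)$. If
the pencil is ramified at $\infty$, we are in case (b) by Lemma \ref{lem-base}.
Assume that it is not. Let $x$ have polar divisor $H=\infty+F$, and use one
branch with $t=x$. Since $h^0(H+2\infty)=h^0(K-H)=3$ and $h^0(H+\infty)=2$, there
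is a function $y=t^3+\cdots$ in $H^0(3\infty+F)$.

For $W=W(L)$ and $c\in\C$, the map $(y-cx)_W$ factors through the map
$L|_F\to L(F)|_F$ between two-dimensional spaces. So $\wedge^3x_W=0$ and
\[
\wedge^2(y-cx)_W=(c-c_1)(c-c_2)\wedge^2x_W ,
\]
where $c_1,c_2$ are the values of $y/x$ on $F$. Take the highest degree parts,
with $\deg c=2$. We find that every $W\in Z_\red$ satisfies
\begin{equation}\label{wedge}
\wedge^3t_W=0,\qquad \wedge^2(t^3-ct)_W=c^2\wedge^2t_W\quad\mbox{for all }c .
\end{equation}

The points which are not good form a closed set stable under rotation. So it
suffices to show that each fixed point $W_\Delta\in Z_\red$ is good. Call
$(i,i+k)$ a $k$-step if $i\in\Delta$ and $i+k\notin\Delta$. By (\ref{wedge}) there
are at most two $1$-steps and at most one $3$-step. Moreover, if there is a
$3$-step, then every $1$-step has the same start or the same end as it.

Translate $\Delta$ so that its least element is $0$, and let $\Sigma$ be the set
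of positive integers missing from it. If there is no $3$-step, then
$\Sigma\subset\{1,2,4,5\}$, and $j+3\in\Sigma$ implies $j\in\Sigma$. Suppose that
$(j,j+3)$ is a $3$-step. If $j+1\in\Delta$, then $\Sigma$ has one element. If
$j+1,j+2\notin\Delta$, then $\Sigma=\{1,\dots,l\}$ for some $l$. Otherwise
$\Sigma$ is one of $\{1,3\}$, $\{1,3,4\}$, $\{2,4\}$, $\{2,4,5\}$. So the
partition of $\Delta$ is empty, or a hook, or one of
\begin{equation}\label{list}
(3,2),\quad(2,2,1),\quad(4,2),\quad(2,2,1,1),\quad(3,3,2).
\end{equation}

In the chart (\ref{chart}) we have $\delta=\pm\det(a_{ij})_{i<0\le j}$. At
$W_\Delta$ the flow $D_k$ moves exactly the $a_{ij}$ with $j-i=k$. Except for
$(3,3,2)$, the differences $j-i$ occurring in this determinant are distinct. So
Lemma \ref{lem-trans} applies.

It remains to treat $\Delta=\{-3,-2,0,3,4,\dots\}$, which corresponds to
$(3,3,2)$. No other partition allowed above contains $(3,3,2)$. Hence every
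$W\in Z_\red$ near $W_\Delta$ lies in $C_\Delta$, and $t^3W/t^6\C[t]$ has a basis
of orders $0,1,3$ at $t=0$. The map $t_W$ has a non-zero kernel on this space,
and a non-zero element of the kernel must have order $0$. Dividing by it, we may
take the basis to be
\[
1,\quad t,\quad t^3+at^4+a't^5 .
\]
The constant term in $c$ of (\ref{wedge}) gives $a'=0$. The minor of $(t^3-ct)_W$
from the last two basis elements to $t^4,t^5$ is then $-ca$, so $a=0$. Thus the
orbit of $W_\Delta$ is open in $Z_\red$, and $W_\Delta$ is good. Proposition
\ref{prop-crit} finishes the proof.
\end{proof}

\section{Obstructions to Finite Generation}

From now on there is one branch. Write $f\in R$ as a polynomial in derivatives of
$\log\tau$, and let $f(\tau_W)$ be this expression evaluated on $\tau_W(T)$. Let
$\Lambda$ be the set of $W\in\bigcup_N\Gr_N$ such that $f(\tau_W)=0$ for all
$f\in\ini\,\cI$. Its intersection with each $\Gr_N$ is closed, and is stable
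under $G$ and under rotation.

For $m=1,2,3$ and $a\in\C$ put $W_m(a)=t^{-m-1}(M_a+t^{2m+2}\C[t])$, where $M_a$
is given in the following table.
\[
\begin{array}{c|l|l}
m&\mbox{basis of }M_a&S_m\\ \hline
1&1,\ t+at^3&\{1,2,3\}\\
2&1,\ t^2+at^5,\ t^4&\{1,3,5\}\\
3&1,\ t^3,\ t^5+at^7,\ t^6&\{1,2,4,7\}
\end{array}
\]
The point $W_m(a)$ lies in the cell of
$\Delta_m=\{-m-1,-1\}\cup(\mathbb Z_{\geq0}\setminus\{0,m\})$. The three
partitions are $(2,2)$, $(3,2,1)$ and $(4,2,1,1)$.

\begin{prop}\label{prop-obs}
If $W_m(a)\in\Lambda$ for some $m$ and some $a\neq0$, then $\gr^{KP}A$ is not
finitely generated over $\cD$.
\end{prop}

\begin{proof}
By rotation and closure, $\Lambda$ contains all the points
\[
W(p,a)=\Big(1+\sum_{k\in S_m}p_kt^k\Big)W_m(a).
\]
For $m=2,3$ the space $M_a$ is a subring of $\C[t]/(t^{2m+2})$. Each unit of
$\C[t]/(t^{2m+2})$ with constant term $1$ is uniquely a product of some
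$1+\sum p_kt^k$ and an element of $M_a$, and the $p_k$ are polynomials in $a$ and
in the coefficients of the unit. So, for all three values of $m$, the flows $D_k$
act on this family as combinations of the $\partial/\partial p_j$ with
coefficients in $\C[p,a]$. With $n=2m+1$ we have $D_n=\partial/\partial p_n$ and
$D_1p_1=1$.

Computing the determinant of the projection to $V_+$, we get, up to sign,
\begin{equation}\label{delta}
\delta=p_{m+1}(p_{m+1}+\varphi)-p_1\tilde p .
\end{equation}
Here $\varphi=a$ and $\tilde p=p_n$ for $m=1,2$. For $m=3$,
$\varphi=-p_2(p_2+a)$ and $\tilde p=p_7-p_1p_2p_4$.

Replacing $\tau$ by $\delta$ defines a ring homomorphism
$B\to\mathcal N=\C[p,a,\delta^{-1}]$ which commutes with the $D_k$. Its image
contains $l_{ij}=D_iD_j\log\delta$. From $D_n\delta=-p_1$ and $D_1p_1=1$ one finds
\[
\delta^{-1}=\delta\,(l_{11}l_{nn}-l_{1n}^2)-2l_{1n}-(D_1^2\delta)\,l_{nn}.
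\]
So the image of $B$ generates $\mathcal N$ as a $\C[p,a]$-module. Suppose that
$B$ is finitely generated over $\cD$. Then for some $k_0$
\begin{equation}\label{weyl}
\mathcal N=\C[p,a]\,\delta^{-k_0}+\sum_j\frac{\partial}{\partial p_j}\mathcal N .
\end{equation}

We contradict (\ref{weyl}) by means of a period. There is a compact cycle
$\sigma$ in the $p$-space, avoiding $\delta=0$ at $a=1$, such that
$\int_\sigma\delta^{-2}dp\neq0$ at $a=1$. To see this for $m=1,2$, write
$\delta=Q-c$, where $Q$ is a non-degenerate quadratic form in three affine
coordinates and $c=1/4$. Take the tube over the vanishing sphere of $Q=c$. The
integral of $dp/(Q-c)$ over it is a non-zero multiple of $\sqrt c$, and we
differentiate in $c$. For $m=3$, (\ref{delta}) is the determinant of a
$2\times2$ matrix whose entries are local coordinates at $p=0$. Take a small
multiple of the unitary group $U(2)$ in these coordinates. Only the value of the
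Jacobian at $0$ contributes, and the integral is a non-zero multiple of the
volume of $U(2)$.

For $f\in\mathcal N$ consider $\rho(f)=\int_\sigma f\,dp$ as a function of $a$
near $1$. Give $p_k$ the weight $k$, and give $a$ the weight $2,3,2$ for
$m=1,2,3$ respectively. Then $\delta$ is homogeneous of weight $2m+2$. If $f$ is
homogeneous, then $\rho(f)$ is a constant times the power of $a$ with the same
weight as $f\,dp$. By (\ref{weyl}) and Stokes' theorem, the exponents which occur
are bounded below. On the other hand $\rho(\delta^{-2})$ is a non-zero multiple
of $a^{-1}$ in all three cases. So $\rho(\partial_a^j\delta^{-2})$ is a non-zero
multiple of $a^{-j-1}$ for every $j$. This is a contradiction.
\end{proof}

The next lemma produces points of $\Lambda$ from special line bundles. We write
$\Delta(L)=\Delta(W(L))$.

\begin{lemma}\label{lem-cone}
Suppose that $\{L\in J\mid\Delta(L)=\Delta\}$ is non-empty and has codimension at
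least $c$. Then $C_\Delta$ contains an analytic subset of dimension $c$ whose
points are limits of sequences $W(L_n)^{\epsilon_n}$ with $\epsilon_n\to0$. All
such limits belong to $\Lambda$.
\end{lemma}

\begin{proof}
Take $L_0$ in this set, and choose trivializations depending holomorphically on
$L$ near $L_0$. The coordinates $a_{ij}$ of $W(L)$ with $j>i$ define a map
$(J,L_0)\to(C_\Delta,0)$ whose zero set is the given set. Its restriction to a
general smooth germ of dimension $c$ is finite. So the image of that germ is an
analytic germ $Y$ of dimension $c$.

The closure of $\{(W^\epsilon,\epsilon)\mid W\in Y,\ \epsilon\neq0\}$ is analytic
of pure dimension $c+1$ near $(0,0)$. Its fibre over $\epsilon=0$ has dimension
$c$. The coordinates $a_{ij}$ of $W(L)$ with $j<i$ are bounded near $L_0$, so
after rotation they tend to zero with $\epsilon$. Every point of the fibre is
therefore a limit of the required form.

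Let $f=f_d+f_{d-1}+\cdots\in\cI$, with $f_j$ homogeneous of degree $j$. Since
$\cI$ is stable under the flows, $f(\tau_{W(L)})=0$ for $L\notin\Theta$. After
clearing denominators this holds for all $L$, by continuity. So
$f_d+\epsilon f_{d-1}+\cdots$ vanishes on the tau function of $W(L)^\epsilon$.
Tau functions converge coefficientwise with the $a_{ij}$. Hence $f_d$ vanishes on
the tau function of the limit.
\end{proof}

\section{Proof of Theorem \ref{th-kp}}

Conditions (a), (b), (c) are sufficient by Propositions \ref{prop-ab} and
\ref{prop-c}. Assume that none of them holds. By Proposition \ref{prop-obs} it is
enough to find a point $W_m(a)\in\Lambda$ with $a\neq0$.

By the Riemann--Roch theorem, $\Delta(L)=\Delta_m$ if and only if $h^0(L)=2$ and
the sections of both $L$ and $K-L$ have vanishing orders $0$ and $m$ at $\infty$.
As $X$ is not hyperelliptic, Martens' theorem \cite[Ch.~IV]{ACGH} shows that the
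locus $h^0(L)\ge2$ has codimension at least $4$.

\medskip\noindent
{\it Case 1: no map of degree $3$ is ramified at $\infty$.} Let $\ell$ be the
tangent line to the canonical curve at $\infty$. We have $g\geq4$, since on a
plane quartic the projection from a residual point of $\ell\cap X$ is ramified at
$\infty$. We claim that $\Delta(L)=\Delta_1$ for some $L$.

Suppose not. Let $h^0(L)=2$, and take bases $\alpha_0,\alpha_1$ of $H^0(L)$ and
$\beta_0,\beta_1$ of $H^0(K-L)$ with increasing orders at $\infty$. The tangent
cone of $\Theta$ at $L$ is the quadric $\det(\alpha_i\beta_j)=0$. One of
$\alpha_1,\beta_1$ vanishes at least twice at $\infty$, so this quadric contains
$\ell$. By Green's theorem \cite{G}, the tangent cones at double points span the
space of quadrics through the canonical curve. So all these quadrics contain
$\ell$.

By the Enriques--Babbage theorem \cite[Ch.~III]{ACGH}, their intersection is a
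Veronese surface, or a scroll whose rulings cut a pencil $H$ of degree $3$. The
Veronese surface contains no line. Also $\ell$ is not a ruling, since no pencil
of degree $3$ is ramified at $\infty$. This excludes $g=4$, where every line on
the quadric is a ruling. So $g\geq5$ and $\ell$ is the directrix of a scroll of
type $(1,g-3)$. It cuts on $X$ a divisor in $|K-(g-3)H|$, of degree $7-g$. This
divisor contains $2\infty$. Hence $g=5$ and $K\sim2H+2\infty$, which is case (c).
The claim is proved.

The cell $C_{\Delta_1}$ has dimension $4$. By Lemma \ref{lem-cone} it is
contained in $\Lambda$, and so $W_1(1)\in\Lambda$.

\medskip\noindent
{\it Case 2: there is a function $x$ of degree $3$ with a pole of order $m\ge2$
at $\infty$.} Choose $t$ with $x=t^m$, and let $H$ be the polar divisor of $x$.
Since (b) fails, Lemma \ref{lem-base} (i) and the Riemann--Roch theorem give a
divisor $F\in|K-2H|$ which does not contain $\infty$. Its degree is $2g-8$.

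We can write $F=F_1+F_2$ with $F_i$ effective of degree $g-4$ and
$h^0(H+F_1)=2$. For $g\le6$ any splitting will do, by Clifford's theorem and
because a smooth plane quintic is not trigonal. For $g\geq7$ the system $|K-2H|$
has no base points by Lemma \ref{lem-base} (ii), so we may take $F$ reduced. It
imposes $h^0(K-H)-h^0(H)=g-4$ conditions on $|K-H|$, and we let $F_1$ consist of
$g-4$ points imposing independent conditions. Then $L=H+F_1$ has $K-L=H+F_2$, and
so $\Delta(L)=\Delta_m$.

Let $m=3$. Any $L$ with $\Delta(L)=\Delta_3$ has the form $H+F_1$, where $F_1$ is
part of a member of $|K-2H|$. Since $4$ and $5$ are gaps, this system has
dimension $g-5$. Lemma \ref{lem-cone} gives a $5$-dimensional set of limits in
$C_{\Delta_3}$. They are stable under $t^3$, because all $W(L)$ are. Dividing by
an element of lowest order, we see that each of them lies in the $G$-orbit of
some $W_3(a)$. The orbit of $W_3(0)$ has dimension $4$. So $W_3(a)\in\Lambda$ for
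some $a\neq0$.

Let $m=2$. The function $x$ has one simple pole besides $\infty$. Hence $(t^2)_W$
has rank at most one for all $W=W(L)$ and for all their limits. Lemma
\ref{lem-cone} gives a $4$-dimensional set of limits in $C_{\Delta_2}$, while the
orbit of $W_2(0)$ has dimension $3$. Take a limit $W$ outside this orbit. After
acting by $G$, we may assume that $t^3W/t^6\C[t]$ has the basis
\[
1,\quad f=t^2+bt^3+at^5,\quad t^4+b't^5,\qquad (b,b',a)\neq(0,0,0).
\]
If $b=b'=0$ we are done. Otherwise the rank condition, which reads $b(b-b')=0$,
implies $b'\neq2b$. Multiplication by $(1+cf)^{-1}$ keeps $b$ and $b'$, and
replaces $a$ by $a+c(b'-2b)$. So $\Lambda$ contains the points $(b,b',a)$ for all
$a$. By rotation it contains $(\epsilon b,\epsilon b',1)$ for all
$\epsilon\neq0$. Letting $\epsilon\to0$, we get $W_2(1)\in\Lambda$. This
completes the proof of Theorem \ref{th-kp}.
\qed

\begin{proof}[Proof of Corollary \ref{cor-ns}]
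For (i) we check that (b) implies $g\le6$. If $m=3$, the semigroup generated by
$3$ and $k\le7$ has at most six gaps. If $m=2$, let $y$ have polar divisor
$k\infty$ with $k=3$ or $5$. Then $xy$ or $y$ lies in
$H^0(2H+\infty)\setminus H^0(2H)$, and Lemma \ref{lem-base} (ii) applies.

An $(n,s)$-curve has genus $(n-1)(s-1)/2$ and is hyperelliptic only for $n=2$. If
$n\geq3$ and $g\le6$, then $(n,s)$ is $(3,4)$, $(3,5)$, $(3,7)$ or $(4,5)$. The
first three satisfy (b). The last is a smooth plane quintic, which has no pencil
of degree $3$. This proves (ii).
\end{proof}

\section{Concluding Remarks}

Theorem \ref{th-res} shows that the shape of the resolution predicted in
\cite{NS1} is common to all pairs $(J,\Theta)$. Theorem \ref{th-kp} shows that
its KP-graded form is special. Outside cases (a), (b) and (c), the module $A$ is
finitely generated but $\gr^{KP}A$ is not. For the pole filtration in genus $3$,
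the same behaviour was found in \cite{N}.

Some questions remain open. Theorem \ref{th-res} gives the number of generators,
a bound for their poles and all relations among them. It does not express the
generators by theta functions. We also have not found explicit generators of
$\gr^{KP}A$ in cases (b) and (c). Finally, the divisor in the example of Section
5 is not a principal polarization. We do not know whether the higher terms of
(\ref{dH}) are ever needed for a principal one.

\end{document}
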